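\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\title{A short proof that centered families minimize\\ the number of $k$-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Sperner and Erd\H{o}s tell us how large a family $\F\subseteq\P(n)$ can be before it is forced to contain a $k$-chain $F_1\subsetneq\ldots\subsetneq F_k$. Kleitman conjectured that, for any prescribed size, a family has the fewest $k$-chains when its sets lie as near to the middle layer as they can. Balogh and Wagner proved this for fixed $k$ and $\eps>0$, large $n$, and sizes up to $(1-\eps)2^n$. Samotij later proved the whole conjecture.

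We give a short, self-contained proof of the whole conjecture, and hence of the theorem of Balogh and Wagner. It places Samotij's averaging argument inside an induction on the number of layers. The technical part of his proof, a compression of probability distributions, is then no longer needed, and a single exchange of one layer suffices.
\end{abstract}

\section{Introduction}

Let $\P(n)$ be the family of all subsets of $[n]$, and let $\Sigma(n,r)$ be the sum of the $r$ largest binomial coefficients $\binom{n}{i}$. A \emph{$k$-chain} consists of $k$ sets $F_1\subsetneq\ldots\subsetneq F_k$, and $c_k(\F)$ denotes the number of $k$-chains in a family $\F\subseteq\P(n)$. Sperner~\cite{sperner}, for $k=2$, and Erd\H{o}s~\cite{erdos}, for general $k$, proved that $c_k(\F)=0$ forces $|\F|\leq\Sigma(n,k-1)$.

How small can $c_k(\F)$ be when $\F$ is larger than this? List the layers of $\P(n)$ by increasing distance from $n/2$, with the upper layer first in case of a tie. A family is \emph{centered} if it consists of the first few layers on this list (possibly none) together with part of the next one. Answering a question of Erd\H{o}s and Katona, Kleitman~\cite{kleitman} showed that centered families have the fewest $2$-chains for their size, and he conjectured the same for every $k$.

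The conjecture was verified for sizes up to $\Sigma(n,k)$ by Dove--Griggs--Kang--Sereni~\cite{dgks} and by Das--Gan--Sudakov~\cite{dgs}. The latter authors also reached $\Sigma(n,k+1)$ when $n\geq 15$ and $k\leq n-6$. Balogh and Wagner then covered almost all sizes.

\begin{theorem}[Balogh--Wagner~\cite{bw}]\label{bwthm}
Given $k$ and $\eps>0$, there is an $n_0=n_0(k,\eps)$ with the following property. Whenever $n\geq n_0$ and $M\leq(1-\eps)2^n$, centered families minimize $c_k(\F)$ over all $\F\subseteq\P(n)$ of size $M$.
\end{theorem}

Their proof weights chains by means of random symmetric chain decompositions and compresses fractional hypergraphs of chains. Separate estimates then rule out sets far from the middle. Soon afterwards Samotij removed all restrictions on the parameters.

\begin{theorem}[Samotij~\cite{samotij}]\label{mainthm}
Let $n,k\geq 1$ and $0\leq M\leq 2^n$ be integers. Every centered family of size $M$ minimizes $c_k(\F)$ over all $\F\subseteq\P(n)$ of size $M$.
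\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{mainthm}, and so of Theorem~\ref{bwthm} with $n_0=1$. Samotij also determined all the minimizers and treated a wider class of posets; we do not pursue either here.

Samotij's proof is the simplest earlier one that we know, and the closest to ours. Building on ideas of Lubell~\cite{lubell} and Noel--Scott--Sudakov~\cite{nss}, he uses a random maximal chain and Jensen's inequality to reduce the problem to unions of full layers. We keep this reduction: Lemmas~\ref{convex} and~\ref{average} are due to him, and we prove each in a few lines. The hard part of his proof is the case of full layers. One would like to push the outermost layer inwards, but layers have different sizes, so already the first push leaves a partially filled layer. He therefore generalizes the statement to random families with a separate density on each layer, and analyses a compression operator on these distributions.

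Our observation is that a second push is never needed. We use induction on the number of middle layers that contain the family. One push lowers this number, so the induction hypothesis applies to the resulting family, partial layer and all. In effect the averaging is repeated after every push, and it restores full layers each time. Thus fractional densities, the operator and the analysis of its iteration all disappear. What remains is one comparison of two degrees, Lemma~\ref{exchange}, which we prove by an injection. The idea of moving outermost sets to the nearest vacancy is not new: it goes back to Kleitman~\cite{kleitman} (see also~\cite[Section~2]{bpw}), and degree comparisons of this kind underlie his compression and Samotij's.

\section{Set-up}

The case $k=1$ is trivial, so fix $n\geq1$ and $k\geq 2$. For $I\subseteq\{0,\ldots,n\}$ let
$$\LL(I):=\{A\subseteq[n]:|A|\in I\}.$$
Let $\ell_1,\ldots,\ell_{n+1}$ be the numbers $0,\ldots,n$ in order of increasing distance from $n/2$, the larger one first in case of a tie. Put $I_t:=\{\ell_1,\ldots,\ell_t\}$ and $\P_{n,t}:=\LL(I_t)$. Then $|\P_{n,t}|=\Sigma(n,t)$, and $\P_{n,0}=\emptyset$. For $t\geq1$ the set $I_t$ consists of $t$ consecutive integers, of which $\ell_t$ is the largest if $\ell_t\geq n/2$ and the smallest otherwise.

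Given $J\subseteq\{0,\ldots,n\}$ and a set $A\subseteq[n]$ of size $i\notin J$, let $d(i,J)$ be the number of $k$-chains in $\LL(J)\cup\{A\}$ that contain $A$. By symmetry this does not depend on the choice of $A$. A chain meets each layer at most once, so
\begin{equation}\label{linear}
c_k(\LL(J)\cup\A)=c_k(\LL(J))+|\A|\,d(i,J)\qquad\text{for every }\A\subseteq\binom{[n]}{i}.
\end{equation}

Let $m:[0,2^n]\to\mathbb{R}$ be the continuous function with $m(0)=0$ that is linear with slope $\lambda_t:=d(\ell_t,I_{t-1})$ on each interval $[\Sigma(n,t-1),\Sigma(n,t)]$. By~\eqref{linear}, every centered family of size $M$ contains exactly $m(M)$ $k$-chains. Our task is therefore to show that $c_k(\F)\geq m(|\F|)$ for all $\F\subseteq\P(n)$.

\begin{lemma}\label{convex}
The function $m$ is convex.
\end{lemma}

\begin{proof}
Fix a set $A$ of size $\ell_t$. The slope $\lambda_t$ counts the chains $A_1\subsetneq\ldots\subsetneq A_k$ with $|A_k\setminus A_1|<t$ that end at $A$ (if $\ell_t\geq n/2$) or start at $A$ (otherwise). Such a chain is determined by the differences $A_{s+1}\setminus A_s$, which lie in $A$ in the first case and in $[n]\setminus A$ in the second. Hence $\lambda_t$ is the number of sequences of $k-1$ pairwise disjoint non-empty sets, of total size less than $t$, in a ground set of size $\max\{\ell_t,n-\ell_t\}$. Both $t$ and $\max\{\ell_t,n-\ell_t\}$ are non-decreasing in $t$, and therefore so is $\lambda_t$.
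\end{proof}

\section{Passing to full layers}

Let $C_0\subsetneq C_1\subsetneq\ldots\subsetneq C_n$ be a uniformly random maximal chain in $\P(n)$. To a family $\F$ we associate the random union of full layers
$$\F^*:=\LL(\{i:C_i\in\F\}).$$
Note that if $\F\subseteq\P_{n,t}$, then always $\F^*\subseteq\P_{n,t}$.

\begin{lemma}\label{average}
For every $\F\subseteq\P(n)$ we have $\E\,c_k(\F^*)=c_k(\F)$ and $\E|\F^*|=|\F|$.
\end{lemma}

\begin{proof}
Fix $0\leq i_1<\ldots<i_k\leq n$. Suppose that $\P(n)$ has $N$ chains whose members have precisely these sizes, and that $N'$ of them lie in $\F$. The chain $C_{i_1},\ldots,C_{i_k}$ is uniformly distributed among the $N$ chains, so it lies in $\F$ with probability $N'/N$. If it does, then $\F^*$ contains all $N$ chains, and otherwise $\F^*$ contains none of them. So $\F^*$ contains $N'$ of them in expectation. Summing over $i_1,\ldots,i_k$ gives the first identity. The same argument for $1$-chains gives the second.
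\end{proof}

\section{Emptying the outermost layer}

This section contains the only compression step of the proof.

\begin{prop}\label{push}
Let $1\leq t\leq n+1$ and $I\subsetneq I_t$. Then there is a family $\F'\subseteq\P_{n,t-1}$ with $|\F'|=|\LL(I)|$ and $c_k(\F')\leq c_k(\LL(I))$.
\end{prop}

We will move the sets of size $\ell_t$ to the nearest missing layer of $\P_{n,t}$. The following lemma shows that their degrees do not go up.

\begin{lemma}\label{exchange}
Let $n-i\leq j<i\leq n$. Suppose that $J\subseteq\{0,\ldots,i-1\}\setminus\{j\}$ contains every integer strictly between $j$ and $i$. Then $d(j,J)\leq d(i,J)$.
\end{lemma}

\begin{proof}
Since $i+j\geq n$, we can choose sets $A$ and $B$ with $|A|=i$, $|B|=j$ and $A\cup B=[n]$. For every $B'\subseteq[n]$ with $|B'|>j$, fix an injection $\varphi_{B'}:B\to B'$.

A $k$-chain through $B$ in $\LL(J)\cup\{B\}$ can be written uniquely as
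$$D_1\subsetneq\ldots\subsetneq D_p\subsetneq B\subsetneq B\cup X_1\subsetneq\ldots\subsetneq B\cup X_q,$$
where $p,q\geq0$, $p+q=k-1$ and $\emptyset=X_0\subsetneq X_1\subsetneq\ldots\subsetneq X_q\subseteq[n]\setminus B\subseteq A$. All its members have size less than $i$, so $|X_q|<i-j$, and $B':=A\setminus X_q$ has more than $j$ elements. Map the chain to
$$\varphi_{B'}(D_1)\subsetneq\ldots\subsetneq\varphi_{B'}(D_p)\subsetneq B'\subsetneq B'\cup X_1\subsetneq\ldots\subsetneq B'\cup X_q=A.$$
The first $p$ sets have kept their sizes, which are less than $j$. The others, apart from $A$, have sizes strictly between $j$ and $i$. So the image is a $k$-chain through $A$ in $\LL(J)\cup\{A\}$.

From the image we recover $B'$ as its smallest member of size greater than $j$. The members above $B'$ then determine the sets $X_s$, and the members below it determine the sets $D_s$. Hence the map is injective.
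\end{proof}

\begin{proof}[Proof of Proposition~\ref{push}]
Write $i:=\ell_t$. If $i\notin I$, take $\F':=\LL(I)$. Otherwise let $J:=I\setminus\{i\}$, and let $j$ be the element of $I_t\setminus I$ nearest to $i$. Then $j\in I_{t-1}$, so $|j-n/2|\leq|i-n/2|$, and hence $\binom{n}{j}\geq\binom{n}{i}$.

If $i\geq n/2$, then $i$ is the largest element of the interval $I_t$, and Lemma~\ref{exchange} gives $d(j,J)\leq d(i,J)$. If $i<n/2$, the same inequality follows by applying the lemma to $n-i$, $n-j$ and $\{n-x:x\in J\}$, and taking complements.

Let $\B$ consist of any $\binom{n}{i}$ sets of size $j$, and put $\F':=\LL(J)\cup\B\subseteq\P_{n,t-1}$. Then $|\F'|=|\LL(I)|$, and by~\eqref{linear},
\[c_k(\LL(I))-c_k(\F')=\binom{n}{i}\big(d(i,J)-d(j,J)\big)\geq0.\qedhere\]
\end{proof}

\section{Proof of Theorems~\ref{bwthm} and~\ref{mainthm}}\label{proofsection}

We show by induction on $t$ that $c_k(\F)\geq m(|\F|)$ for every $\F\subseteq\P_{n,t}$. This is trivial for $t=0$, so let $1\leq t\leq n+1$.

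First consider a union of full layers $\LL(I)$ with $I\subseteq I_t$. If $I=I_t$, then this family is centered and equality holds. If not, then Proposition~\ref{push} and the induction hypothesis give
$$c_k(\LL(I))\geq c_k(\F')\geq m(|\F'|)=m(|\LL(I)|).$$

Now let $\F\subseteq\P_{n,t}$ be arbitrary. Every outcome of $\F^*$ is a family of the kind just considered. By Lemma~\ref{average}, Lemma~\ref{convex} and Jensen's inequality,
$$c_k(\F)=\E\,c_k(\F^*)\geq\E\,m(|\F^*|)\geq m(\E|\F^*|)=m(|\F|).$$
This completes the induction. The case $t=n+1$ is Theorem~\ref{mainthm}, which contains Theorem~\ref{bwthm}.\qed

\section{Open problems}

The argument proves a little more than we have stated. The \emph{step sizes} of a chain $A_1\subsetneq\ldots\subsetneq A_k$ are the numbers $a_s=|A_{s+1}\setminus A_s|$. Given a function $w:\mathbb{N}^{k-1}\to[0,\infty)$, let the \emph{weight} of this chain be $w(a_1,\ldots,a_{k-1})$.

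\begin{prop}\label{weighted}
If $w$ is non-decreasing in each variable, then centered families minimize the total weight of $k$-chains among the families in $\P(n)$ of any given size.
\end{prop}

\begin{proof}
Count chains with their weights in the definitions of $c_k$, $d$ and $m$. Identity~\eqref{linear} and Lemma~\ref{average} still hold, because the weight of a chain depends only on the sizes of its members. Lemma~\ref{convex} still holds because $w\geq0$. The injection in Lemma~\ref{exchange} lengthens the step from $D_p$ to $B$ (if $p\geq1$) and preserves every other step size, so it does not decrease weights. Taking complements reverses the order of the variables of $w$, which preserves the hypothesis on $w$. Hence Proposition~\ref{push} holds, and the induction of Section~\ref{proofsection} applies unchanged.
\end{proof}

For example, for any $b_1,\ldots,b_{k-1}$, centered families have the fewest $k$-chains with $a_s\geq b_s$ for all $s$. Some condition on $w$ is needed. If $k=2$ and only steps of size one are given positive weight, then the $2^{n-1}$ sets of even size have total weight zero, while for $n\geq3$ a centered family of that size does not.

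\begin{problem}
For which functions $w$ does the conclusion of Proposition~\ref{weighted} hold?
\end{problem}

Balogh and Wagner~\cite{bw} also asked which subsets of a grid $\{0,1,\ldots,r\}^n$ of a given size have the fewest $k$-chains. Lemma~\ref{average} uses the fact that all chains with the same ranks are equivalent under symmetry, which is false in general when $r\geq2$. Indeed, Balogh--Pet\v{r}\'{\i}\v{c}kov\'a--Wagner~\cite{bpw} showed that centered families are then not always optimal, even for $k=2$ and large $n$. As far as we know, the following case of the question is still open.

\begin{problem}
Given $n$ and $M$, determine the least number of $2$-chains in a subset of $\{0,1,2\}^n$ of size $M$.
\end{problem}

\end{document}
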